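\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\pten}{\widehat{\otimes}_{\pi}}
\newcommand{\NA}{\operatorname{NA}_{\pi}}
\newcommand{\INA}{\operatorname{INA}_{\pi}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\co}{co}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal integral representations with one factor fixed]{Optimal integral representations with one factor fixed: faces and renormings}
\author{Claude}
\date{Autonomous unpublished manuscript}
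\subjclass[2020]{46B28, 46B03, 46B20, 46G10}
\keywords{projective tensor product; optimal representation; face of the unit ball; renorming}

\begin{abstract}
We characterize the Banach spaces $Y$ for which every tensor with an optimal integral representation in $X\pten Y$ has a countable optimal representation, whatever the space $X$. The criterion concerns the faces of $B_Y$. For separable $Y$ it yields a dichotomy: either $\NA(X\pten Y)=\INA(X\pten Y)$ for all $X$, or every infinite-dimensional Banach space has an arbitrarily small renorming $Z$ with $\NA(Z\pten Y)\neq\INA(Z\pten Y)$. The norm of $Y$ is never changed. Real $C(K)$ spaces fall under the first alternative. Strictly convex spaces of dimension at least two and infinite-dimensional reflexive spaces fall under the second. For these we embed the probability measures on the Cantor set in $\INA(Z\pten Y)$ so that norm attainment corresponds exactly to countable support. Finally, we construct a nonseparable space for which the dichotomy fails.
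\end{abstract}

\maketitle

\section{Introduction}

Banach spaces are real or complex unless we specify the field, and $\T$ is the set of scalars of modulus one. A tensor $u\in X\pten Y$ is \emph{projective norm-attaining}, written $u\in\NA(X\pten Y)$, when
\[
u=\sum_{n=1}^\infty\lambda_nx_n\otimes y_n
\quad\text{with}\quad (x_n,y_n)\in B_X\times B_Y,\quad \lambda_n\geq0,\quad \sum_{n=1}^\infty\lambda_n=\|u\|_\pi .
\]
It is \emph{integral projective norm-attaining}, written $u\in\INA(X\pten Y)$, when it is a Bochner integral
\[
u=\int_{B_X\times B_Y}x\otimes y\,d\mu(x,y)
\]
against a positive norm-Borel measure of total mass $\|u\|_\pi$.

The first class comes from \cite{DJRR} and was studied further in \cite{DGJR,GGR,GG}. The second was introduced in \cite{ADGJR}, where Question~2.2 asks whether the inclusion $\NA\subseteq\INA$ is always an equality. Two negative answers are known. Han, Kim, Mart\'in and Rueda Zoca \cite{HKMRZ} showed that it is strict in $\ell_p\pten\ell_q$ for $1<p,q<\infty$ with $1/p+1/q<1$. Jung \cite{J} showed that every infinite-dimensional space has a renorming $Z$ for which it is strict in $Z\pten Z$. His main theorem embeds the set $\mathcal P([0,1])$ of Borel probability measures in $\INA(Z\pten Z)$ so that exactly the countably supported measures, that is, those concentrated on a countable set, are sent to $\NA(Z\pten Z)$.

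In both results the two factors are infinite-dimensional and are chosen together. We prescribe one factor $Y$, with its norm, and determine when the inclusion can be strict. The answer involves the set
\[
\Pi(Y)=\{(y,y^*)\in S_Y\times S_{Y^*}:y^*(y)=1\},
\]
with the product of the norm topologies, and the sets
\[
F(y)=\{z\in S_Y:\|y-cz\|=1-|c|\text{ for some scalar }c\neq0\}\qquad(y\in S_Y).
\]
Thus $F(y)$ consists of the unimodular multiples of the points of the smallest face of $B_Y$ containing $y$. We call a Radon probability measure on $S_Y$ or on $\Pi(Y)$ \emph{facially diffuse} if, for each $z\in S_Y$, we have $z\notin F(y)$ almost everywhere. A subset of $\Pi(Y)$ is \emph{facially disjoint} if $F(y)\cap F(v)=\emptyset$ for any two distinct elements $(y,y^*)$ and $(v,v^*)$ of it. An \emph{$\eps$-renorming} of $X$ is the space $X$ with a norm lying between $(1+\eps)^{-1}\|\cdot\|$ and $(1+\eps)\|\cdot\|$.

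\begin{introthm}\label{thm:A}
For a separable Banach space $Y$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\NA(X\pten Y)\neq\INA(X\pten Y)$ for some Banach space $X$.
\item Every infinite-dimensional Banach space has, for each $\eps>0$, an $\eps$-renorming $Z$ with $\NA(Z\pten Y)\neq\INA(Z\pten Y)$.
\item $\Pi(Y)$ carries a facially diffuse measure.
\item Either $\Pi(Y)$ contains a facially disjoint Cantor set, or there is $y^*\in S_{Y^*}$ such that $\{y\in S_Y:y^*(y)=1\}$ carries a facially diffuse measure.
\end{enumerate}
The equivalence also holds if each separable subspace of $Y$ lies in a separable $1$-complemented subspace. For every Banach space $Y$, we have
\[
\mathrm{(d)}\Longrightarrow\mathrm{(b)}\Longrightarrow\mathrm{(a)}\Longleftrightarrow\mathrm{(c)}.
\]
\end{introthm}

Under the first alternative of (d), the conclusion of Jung's theorem holds over the Cantor set without renorming $Y$. We equip $\mathcal P(K)$ with the weak-star topology.

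\begin{introthm}\label{thm:B}
Let $X$ be an infinite-dimensional Banach space and $\eps>0$. In each of the cases below, there are an $\eps$-renorming $Z$ of $X$ and an affine homeomorphic embedding $\Psi:\mathcal P(K)\to S_{Z\pten W}$, with values in $\INA(Z\pten W)$, such that
\[
\Psi(\alpha)\in\NA(Z\pten W)\iff\alpha\text{ is countably supported}.
\]
\begin{enumerate}[(1)]
\item $K$ is the Cantor set, and $W$ is any Banach space such that $\Pi(W)$ contains a facially disjoint Cantor set.
\item $K=[0,1]$, and $W$ is a suitable $\eps$-renorming of any given Banach space of dimension at least two.
\item $K$ is any nonempty compact metric space, and $W=Z$.
\end{enumerate}
\end{introthm}

Case (3) contains the main theorem of \cite{J}. The dimensions in case (2) are optimal, since all tensors attain their norm if one factor is one-dimensional or if both are finite-dimensional \cite[Proposition~3.5]{DJRR}. The criterion can be decided for many spaces, including all reflexive ones.

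\begin{introcor}\label{cor:C}
Let $Y$ be a Banach space.
\begin{enumerate}[(1)]
\item $\Pi(Y)$ contains a facially disjoint Cantor set, so that Theorem~\ref{thm:B}(1) applies, in each of these cases:
\begin{itemize}
\item $Y$ is strictly convex and $\dim Y\geq2$;
\item $Y$ is reflexive and infinite-dimensional;
\item $Y$ is finite-dimensional and $B_Y$ has uncountably many pairwise non-proportional extreme points.
\end{itemize}
\item If $Y$ is any other finite-dimensional space, or a real space $C_0(L)$ with $L$ locally compact, then $\NA(X\pten Y)=\INA(X\pten Y)$ for every $X$.
\item Every infinite-dimensional separable reflexive space has, for each $\eps>0$, an $\eps$-renorming $Z$ such that
\[
\NA(Z\pten\ell_2^2)\subsetneq\INA(Z\pten\ell_2^2)=Z\pten\ell_2^2 .
\]
\end{enumerate}
\end{introcor}

By contrast, all tensors attain their norm when one factor is a dual space and the other is finite-dimensional and polyhedral \cite[Theorem~4.1]{DGJR}.

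It is natural to expect that (a) implies (b) for every $Y$. This is false, so the hypothesis of Theorem~\ref{thm:A} cannot simply be removed.

\begin{introthm}\label{thm:D}
There is a nonseparable real Banach space $Y$ such that $\NA(X\pten Y)\neq\INA(X\pten Y)$ for some Banach space $X$, while equality holds for every $X$ isomorphic to $\ell_2$.
\end{introthm}

The proof of Theorem~\ref{thm:A} has three steps. An exhaustion argument extracts a facially diffuse measure from any tensor in $\INA\setminus\NA$. Conversely, such a measure produces a tensor once its norming functionals are placed in the range of an operator from $X$ to $Y^*$. Here we use Jung's idea of inserting an affine copy of a set of measures in the unit ball. The remaining difficulty is that an arbitrary $X$ may have very few operators into $Y^*$. Condition (d) resolves it by making the functionals either constant or confined to a very thin Cantor set.

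The work closest to the first step is that of Garc\'ia-Lirola and Guerrero-Viu \cite{GG} on $\NA(L_1(\mu)\pten Y)$. They describe this set for strictly convex $Y$ and for real $Y=L_1(\nu)$. They also show that it is the whole space for several real spaces $Y$, among them $c_0(\Gamma)$ and $C(K)$ with $K$ totally disconnected.

Section~\ref{sec:faces} obtains facially diffuse measures and proves the dichotomy in (d). Section~\ref{sec:renorm} builds the renormings and proves Theorems~\ref{thm:A} and~\ref{thm:B}. Corollary~\ref{cor:C} is proved in Section~\ref{sec:classes}, and Theorem~\ref{thm:D} in Section~\ref{sec:nonsep}.

\section{Faces and countable decompositions}\label{sec:faces}

In this section we show that the failure of countable optimal representations is visible on the unit sphere of each factor.

\subsection{The facial order}
Following Alfsen and Effros \cite{AE}, write $w\preceq y$ if $\|y\|=\|w\|+\|y-w\|$. For unit vectors, $z\in F(y)$ means that $cz\preceq y$ for some $c\neq0$. The following facts come directly from the triangle inequality.
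\begin{enumerate}[(F1)]
\item The relation $\preceq$ is closed, transitive, and preserved by scalar multiplication. If $w\preceq y$, then $y-w\preceq y$, and $\lambda w\preceq y$ for $0\leq\lambda\leq1$.
\item If $w\preceq y$, $\|y^*\|\leq1$ and $y^*(y)=\|y\|$, then $y^*(w)=\|w\|$.
\item If $z\in F(y)$, then $F(z)\subseteq F(y)$. If $y$ is an extreme point of $B_Y$, then $F(y)=\T y$.
\item If $y=\sum_nc_nz_n$ with $y\in S_Y$, $z_n\in B_Y$ and $\sum_n|c_n|\leq1$, then $z_n\in F(y)$ whenever $c_n\neq0$.
\item If $Q$ is a norm-one projection of $Y$ onto $Y_1$ and $y\in S_{Y_1}$, then $Q$ maps $F(y)$ into $F(y)\cap Y_1$, which is the set $F(y)$ computed in $Y_1$.
\end{enumerate}
The set $\{(y,z):z\in F(y)\}$ is an $F_\sigma$ in $S_Y\times S_Y$. Indeed, it is the union over $k\in\mathbb N$ of the closed sets on which $\omega z/k\preceq y$ for some $\omega\in\T$.

A facially diffuse measure has no atoms, since $y\in F(y)$. Its normalized restriction to a compact set of positive measure is again facially diffuse.

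\subsection{An exhaustion argument}
Let $(\Omega,\mu)$ be a complete probability space. For vector-valued functions, measurable will mean Bochner measurable, so that their laws are Radon measures. Call a measurable $f:\Omega\to S_Y$ \emph{decomposable} if there are $z_n\in S_Y$ and measurable scalar functions $g_n$ such that
\begin{equation}\label{eq:dec}
f=\sum_ng_nz_n\quad\text{and}\quad\sum_n|g_n|=1\qquad\text{almost everywhere}.
\end{equation}
In the setting of \cite{GG}, this says that $f\in\NA(L_1(\mu)\pten Y)$.

\begin{lemma}\label{lem:dec}
Let $f:\Omega\to S_Y$ be decomposable.
\begin{enumerate}[(i)]
\item There is a countable set that meets $F(f(\omega))$ for almost every $\omega$. In particular, the law of $f$ is not facially diffuse.
\item If $x:\Omega\to B_X$ is measurable and $u=\int x\otimes f\,d\mu$ has norm one, then $u\in\NA(X\pten Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
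Part (i) follows from \eqref{eq:dec} and (F4). For (ii), dominated convergence gives $u=\sum_n(\int g_nx\,d\mu)\otimes z_n$, and $\sum_n\|\int g_nx\,d\mu\|\leq1$.
\end{proof}

\begin{lemma}\label{lem:exhaust}
Let $(f,f^*):\Omega\to\Pi(Y)$ be measurable, with $f$ not decomposable. There are a set $\Omega_0$ of positive measure and a measurable $h:\Omega_0\to S_Y$ such that $f^*(h)=1$ on $\Omega_0$ and the law of $h$, under the normalized restriction of $\mu$, is facially diffuse.
\end{lemma}

\begin{proof}
For measurable $r:\Omega\to B_Y$, put
\[
d(r)=\sup\Big\{\int|g|\,d\mu:\ z\in S_Y,\ g\text{ scalar and measurable},\ gz\preceq r\text{ a.e.}\Big\}.
\]
Let $r_0=f$. Given $r_{n-1}$, choose $g_n$ and $z_n$ with $g_nz_n\preceq r_{n-1}$ a.e.\ and $\int|g_n|\,d\mu\geq d(r_{n-1})/2$. Set $r_n=r_{n-1}-g_nz_n$. Almost everywhere,
\[
r_n\preceq r_{n-1}\quad\text{and}\quad\|r_n\|=1-\sum_{k\leq n}|g_k|.
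\]
Hence $r_n$ converges a.e.\ to a function $r$ with $\|r\|=1-\sum_k|g_k|$, and $r\preceq r_n$ for every $n$ by (F1). Consequently
\[
d(r)\leq d(r_{n-1})\leq2\int|g_n|\,d\mu\longrightarrow0 .
\]
Since $f$ is not decomposable, $\Omega_0=\{r\neq0\}$ has positive measure. Put $h=r/\|r\|$ on $\Omega_0$. After deleting a null set, $r\preceq f$ and (F2) give $f^*(h)=1$.

Suppose that some $z$ belongs to $F(h)$ on a set of positive measure. If $cz\preceq h(\omega)$ with $c\ne0$, then (F2) gives $|f^*(\omega)(z)|=1$ and $c=|c|\,\overline{f^*(\omega)(z)}$. So, for some $k$, the set $\Omega_k\subseteq\Omega_0$ on which
\[
|f^*(z)|=1\quad\text{and}\quad k^{-1}\overline{f^*(z)}\,z\preceq h
\]
has positive measure. The function $g=k^{-1}\|r\|\,\overline{f^*(z)}\,1_{\Omega_k}$ satisfies $gz\preceq r$ and $\int|g|\,d\mu>0$. This contradicts $d(r)=0$.
\end{proof}

\begin{proposition}\label{prop:necessary}
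Suppose that $\NA(X\pten Y)\neq\INA(X\pten Y)$. Then there are an operator $A:X\to Y^*$ and measurable functions $x:\Omega\to B_X$ and $h:\Omega\to S_Y$, on some probability space, such that $(h,Ax)$ takes values in $\Pi(Y)$ and has a facially diffuse law.
\end{proposition}

\begin{proof}
Take $u\in\INA\setminus\NA$ of norm one, represented by a probability measure $\mu$ on $B_X\times B_Y$. Choose $A\in\mathcal L(X,Y^*)=(X\pten Y)^*$ with $\|A\|=\langle A,u\rangle=1$. Then $(Ax)(y)=1$, and hence $(y,Ax)\in\Pi(Y)$, for $\mu$-almost every $(x,y)$.

The coordinate functions are measurable, as observed in \cite[Section~4]{J}. Indeed, off a null set the nonzero tensor $x\otimes y$ lies in the closure of $X_0\otimes Y_0$ for fixed closed separable subspaces $X_0$ and $Y_0$. Applying $x^*\otimes I$ with $x^*\in X_0^\perp$ gives $x\in X_0$. Likewise $y\in Y_0$, and Pettis's theorem applies.

By Lemma~\ref{lem:dec}(ii), the second coordinate function is not decomposable. Now apply Lemma~\ref{lem:exhaust} to $(y,Ax)$.
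\end{proof}

\subsection{A dichotomy for facially diffuse measures}
We use two classical results.
\begin{itemize}
\item \emph{Jankov--von Neumann} \cite[Theorem~18.1]{K}. A Borel subset of a product of two Polish spaces contains the graph of a universally measurable function defined on its projection to the first factor.
\item \emph{Mycielski} \cite{M}. If $\mu$ is a nonatomic Borel probability on a Polish space $K$ and $R\subseteq K^2$ is $(\mu\times\mu)$-null, there is a Cantor set $C\subseteq K$ such that $(s,t)\notin R$ for all distinct $s,t\in C$.
\end{itemize}
The second is usually stated for Lebesgue measure. The form above follows from the isomorphism theorem for measures and the perfect set theorem \cite[Theorems~17.41 and~13.6]{K}.

\begin{proposition}\label{prop:dichotomy}
If each separable subspace of $Y$ lies in a separable $1$-complemented subspace, then \textup{(c)} implies \textup{(d)} in Theorem~\ref{thm:A}.
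\end{proposition}

\begin{proof}
Let $\mu$ be a facially diffuse measure on a compact set $K\subseteq\Pi(Y)$, and write $s=(y_s,y_s^*)$ for $s\in K$. Assume first that $Y$ is separable. The set
\[
R=\{(s,t)\in K^2:F(y_s)\cap F(y_t)\neq\emptyset\}
\]
is the projection of a Borel subset of $K^2\times S_Y$. It is therefore analytic and $(\mu\times\mu)$-measurable. If it is null, Mycielski's theorem gives a facially disjoint Cantor set.

Otherwise, Fubini's theorem gives $s\in K$ such that $R_s=\{t:(s,t)\in R\}$ has positive measure. Select $z(t)\in F(y_s)\cap F(y_t)$ measurably for $t\in R_s$. By (F2), $|y_s^*(z(t))|=1$. Multiplying $z(t)$ by $\overline{y_s^*(z(t))}$, we may assume that $y_s^*(z(t))=1$. For each $w\in S_Y$, (F3) gives
\[
\{t\in R_s:w\in F(z(t))\}\subseteq\{t\in K:w\in F(y_t)\},
\]
and the right side is null. Thus the law of $z$ is a facially diffuse measure on $\{y\in S_Y:y_s^*(y)=1\}$.

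In general, take a norm-one projection $Q$ onto a separable subspace $Y_1$ containing every $y_s$. Restricting the functionals gives a facially diffuse measure on $\Pi(Y_1)$, so $Y_1$ satisfies (d). By (F5), the embedding $(y,y^*)\mapsto(y,y^*\circ Q)$ transfers each alternative of (d) from $Y_1$ to $Y$.
\end{proof}

\section{Renorming one factor}\label{sec:renorm}

We now turn compact subsets of $\Pi(Y)$ into tensors. Throughout this section, $K$ is a nonempty compact metric space and $M(K)=C(K)^*$.

\subsection{Free maps and optimal representations}
For a continuous map $x:K\to X$, put
\[
T_xm=\int_Kx_s\,dm(s)\quad(m\in M(K)),\qquad H_x=T_x(B_{M(K)}).
\]
Since $x$ is a uniform limit of continuous maps with finite-dimensional range, $T_x$ is weak-star-to-norm continuous on bounded sets (compare \cite[Lemma~2.2]{J}). So $H_x$ is compact and absolutely convex. We say that $x$ is \emph{free} if $T_x$ is injective. The moment curve of \cite{J} is the model for this notion.

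We shall repeatedly use that the convex hull of the union of a compact convex set and a closed bounded convex set is closed.

\begin{proposition}\label{prop:transfer}
Let $s\mapsto(y_s,y_s^*)$ be a continuous map from $K$ to $\Pi(Y)$. Let $x:K\to X$ be free, and let $A:X\to Y^*$ be an operator with $Ax_s=y_s^*$ for all $s$. Fix $c>\max\{\|A\|,\max_s\|x_s\|\}$, and let $Z$ be the space $X$ with unit ball
\begin{equation}\label{eq:ball}
B_Z=\co\big(H_x\cup c^{-1}B_X\big).
\end{equation}
Then $c^{-1}B_X\subseteq B_Z\subseteq cB_X$, and
\[
\Psi(\alpha)=\int_Kx_s\otimes y_s\,d\alpha(s)
\]
defines an affine homeomorphic embedding of $\mathcal P(K)$ in $S_{Z\pten Y}$ with values in $\INA(Z\pten Y)$. Moreover, $\Psi(\alpha)\in\NA(Z\pten Y)$ if and only if $s\mapsto y_s$ is decomposable with respect to $\alpha$.
\end{proposition}

\begin{proof}
We have $c>1$, because $1=\|Ax_s\|<c^2$. The set in \eqref{eq:ball} is closed and absolutely convex, and the two inclusions are clear. Since $\|Az\|\leq1$ on $H_x$ and $\|Az\|<1$ on $c^{-1}B_X$, the operator $A:Z\to Y^*$ is a contraction and
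\begin{equation}\label{eq:contact}
z\in B_Z,\ \|Az\|=1\quad\Longrightarrow\quad z\in H_x .
\end{equation}
As $\langle A,\Psi(\alpha)\rangle=1$, we obtain $\|\Psi(\alpha)\|_\pi=1$. The image of $\alpha$ under $s\mapsto(x_s,y_s)$ is carried by a compact set and witnesses $\Psi(\alpha)\in\INA(Z\pten Y)$.

The map $\Psi$ is affine and continuous. For $v^*\in Y^*$,
\begin{equation}\label{eq:slice}
(I\otimes v^*)\Psi(\alpha)=T_x\big(v^*(y_\cdot)\,\alpha\big).
\end{equation}
By freeness, $\Psi(\alpha)$ determines the $Y$-valued measure $y_s\,d\alpha(s)$, and hence its variation $\alpha$. So $\Psi$ is injective, and it is an embedding by compactness.

If $y$ is decomposable, then $\Psi(\alpha)\in\NA$ by Lemma~\ref{lem:dec}(ii). Conversely, suppose that
\[
\Psi(\alpha)=\sum_n\lambda_nz_n\otimes w_n,\qquad (z_n,w_n)\in B_Z\times B_Y,\quad\lambda_n>0,\quad\sum_n\lambda_n=1 .
\]
Pairing with $A$ gives $(Az_n)(w_n)=1$ for all $n$. Thus $\|w_n\|=1$ and, by \eqref{eq:contact}, $z_n=T_xm_n$ with $\|m_n\|\leq1$. From \eqref{eq:slice} and freeness,
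\[
v^*(y_\cdot)\,\alpha=\sum_n\lambda_nv^*(w_n)\,m_n\qquad(v^*\in Y^*).
\]
Let $g_n$ be the density of the part of $\lambda_nm_n$ that is absolutely continuous with respect to $\alpha$. Then $\sum_n\int|g_n|\,d\alpha\leq1$, and for each $v^*$ we have $v^*(y_s)=\sum_ng_n(s)v^*(w_n)$ almost everywhere. Countably many functionals separate the closed span of the $y_s$ and the $w_n$. Therefore $y_s=\sum_ng_n(s)w_n$ almost everywhere. This forces $\sum_n|g_n|\geq1$ a.e., and the integral bound gives equality. So $y$ is decomposable.
\end{proof}

\subsection{Lifting the norming functionals}
Say that $y^*:K\to Y^*$ is \emph{$\delta$-thin} if
\[
y_s^*=v_0^*+\sum_{n\geq1}f_n(s)v_n^*,\qquad\|v_0^*\|=1,\quad f_n\in B_{C(K)},\quad\sum_{n\geq1}\|v_n^*\|^{1/2}\leq\delta .
\]
A constant map into $S_{Y^*}$ is $\delta$-thin for every $\delta>0$.

\begin{lemma}\label{lem:lift}
For every infinite-dimensional $X$ and every $\eps>0$ there is $\delta>0$ with the following property. For any $K$, any $Y$ and any $\delta$-thin $y^*:K\to Y^*$, there are a free map $x:K\to X$ and an operator $A:X\to Y^*$ with $Ax_s=y_s^*$ and $\max\{\|A\|,\max_s\|x_s\|\}<1+\eps$.
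\end{lemma}

\begin{proof}
Choose $(e_0,e_0^*)\in\Pi(X)$ and a normalized basic sequence $(e_n)_{n\geq1}$ in $\ker e_0^*$. Extend its coefficient functionals to $\ker e_0^*$ and then to $X$, with value zero at $e_0$. This gives a biorthogonal system $(e_n,e_n^*)_{n\geq0}$ with $M=\sup_n\|e_n^*\|<\infty$. Take $\delta$ with $\max\{2,M\}\,\delta<\eps$.

After inserting terms with $v_n^*=0$, we may assume that $(f_n)$ is dense in $B_{C(K)}$. Choose $\delta_n>0$ with $\delta_n\geq\|v_n^*\|^{1/2}$ and $\sum_n\delta_n\leq2\delta$. Define
\[
x_s=e_0+\sum_{n\geq1}\delta_nf_n(s)e_n,\qquad
Az=e_0^*(z)v_0^*+\sum_{n\geq1}\delta_n^{-1}e_n^*(z)v_n^* .
\]
Then $Ax_s=y_s^*$, $\|x_s\|\leq1+2\delta$ and $\|A\|\leq1+M\delta$. Finally, $e_n^*(T_xm)=\delta_n\int f_n\,dm$ for $n\geq1$, so $x$ is free.
\end{proof}

\begin{lemma}\label{lem:thin}
For each $\delta>0$, every Cantor set $C\subseteq\Pi(Y)$ contains a Cantor set on which the second coordinate is $\delta$-thin.
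\end{lemma}

\begin{proof}
Give $\Pi(Y)$ the maximum metric. Choose nonempty clopen sets $U_\sigma\subseteq C$, indexed by the finite binary sequences, such that $U_{\sigma0}$ and $U_{\sigma1}$ are disjoint subsets of $U_\sigma$ and $\operatorname{diam}U_\sigma\leq\delta^2\,16^{-|\sigma|-1}$. Then $K=\bigcap_n\bigcup_{|\sigma|=n}U_\sigma$ is a Cantor set. Pick $(y_\sigma,y_\sigma^*)\in U_\sigma$. For $\sigma\neq\emptyset$, with predecessor $\sigma'$, put $v_\sigma^*=y_\sigma^*-y_{\sigma'}^*$. For $s\in K$,
\[
y_s^*=y_\emptyset^*+\sum_{\sigma\neq\emptyset}1_{U_\sigma}(s)v_\sigma^*,
\qquad
\sum_{\sigma\neq\emptyset}\|v_\sigma^*\|^{1/2}\leq\delta\sum_{n\geq1}2^n4^{-n}=\delta.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that, in Proposition~\ref{prop:transfer}, the sets $F(y_s)$ are pairwise disjoint. A countable set then meets only countably many of them. By Lemma~\ref{lem:dec}(i), $y$ can be decomposable with respect to $\alpha$ only if $\alpha$ is countably supported. The converse is immediate. It thus suffices to apply Proposition~\ref{prop:transfer}, with $c=1+\eps$, to such a family. Let $\delta$ be given by Lemma~\ref{lem:lift}.

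(1) Pass to a smaller Cantor set by Lemma~\ref{lem:thin}, and apply Lemma~\ref{lem:lift}.

(2) Let $\dim Y\geq2$. Choose $(y_0,y_0^*)\in\Pi(Y)$, $v\in\ker y_0^*$ and $v^*\in Y^*$ with $v^*(v)=1$ and $v^*(y_0)=0$. For $s\in K=[0,\tau]$, where $0<\tau<1$, put
\[
y_s=(\cos s)y_0+(\sin s)v,\qquad y_s^*=(\cos s)y_0^*+(\sin s)v^* .
\]
For small $\tau$, all these vectors have norm less than $c$. Let $W$ be the $\eps$-renorming of $Y$ with unit ball $\co(H_y\cup c^{-1}B_Y)$. Since $y_s^*(y_t)=\cos(s-t)$, we have $|y_s^*|\leq1$ on $B_W$, with equality only on $\T y_s$. Hence $(y_s,y_s^*)\in\Pi(W)$, and by (F2) the sets $F(y_s)=\T y_s$ are pairwise disjoint. Moreover,
\[
y_s^*=y_0^*+\frac{\cos s-1}{\tau}\,(\tau y_0^*)+\frac{\sin s}{\tau}\,(\tau v^*),
\]
where $\|y_0^*\|_{W^*}=1$ and $\|v^*\|_{W^*}\leq c\|v^*\|_{Y^*}$. So $y^*$ is $\delta$-thin for small $\tau$, and Lemma~\ref{lem:lift} applies.

(3) Apply Lemma~\ref{lem:lift} to the scalar constant $1$. We obtain a free map $x:K\to X$ and $x^*\in X^*$ with $x^*(x_s)=1$, $\|x_s\|<c$ and $\|x^*\|<c$. Define $Z$ by \eqref{eq:ball}. Then $(x_s,x^*)\in\Pi(Z)$, and every $z\in B_Z$ with $x^*(z)=1$ lies in $H_x$. Since $T_x$ is injective and Dirac masses are extreme in $B_{M(K)}$, the points $x_s$ are extreme in $B_Z$ and pairwise non-proportional. By (F3), the sets $F(x_s)$ are pairwise disjoint. Now take $Y=Z$, $(y_s,y_s^*)=(x_s,x^*)$ and $Az=x^*(z)x^*$. The norm of $A:X\to Z^*$ is less than $c$, and Proposition~\ref{prop:transfer} returns the same space $Z$.
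\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $Y$ be arbitrary. The implication (b)$\Rightarrow$(a) is trivial, and (a)$\Rightarrow$(c) follows from Proposition~\ref{prop:necessary}.

(c)$\Rightarrow$(a). Let $\alpha$ be facially diffuse on a compact set $K\subseteq\Pi(Y)$, and let $(f_n)$ be dense in $B_{C(K)}$. In $X=Y^*\oplus_\infty\ell_2$, the map $x_s=(y_s^*,(2^{-n}f_n(s))_n)$ is free. Let $A$ be the projection onto $Y^*$. Proposition~\ref{prop:transfer} and Lemma~\ref{lem:dec}(i) give $\Psi(\alpha)\in\INA\setminus\NA$.

(d)$\Rightarrow$(b). Under the first alternative, apply Theorem~\ref{thm:B}(1) with a nonatomic $\alpha$. Under the second, take a facially diffuse $\alpha$ on a compact set $K\subseteq\{y\in S_Y:y^*(y)=1\}$, and put $(y_s,y_s^*)=(s,y^*)$. Lemma~\ref{lem:lift} applies because $y_s^*$ is constant. Proposition~\ref{prop:transfer} with $c=1+\eps$ and Lemma~\ref{lem:dec}(i) again give $\Psi(\alpha)\in\INA\setminus\NA$.

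Under the additional hypothesis on $Y$, Proposition~\ref{prop:dichotomy} closes the cycle.
\end{proof}

\section{Applications of the criterion}\label{sec:classes}

Extreme points are the simplest source of facially disjoint sets. We need enough of them to have norming functionals that vary continuously in norm.

\subsection{Cantor sets of extreme points}

\begin{lemma}\label{lem:cantor}
Let $P\subseteq\Pi(Y)$ be Polish in the relative topology. Suppose that the first coordinates of its elements are extreme points of $B_Y$, and that uncountably many of them are pairwise non-proportional. Then $P$ contains a facially disjoint Cantor set.
\end{lemma}

\begin{proof}
The map $(y,y^*)\mapsto\T y$ from $P$ to the metric space $S_Y/\T$ is continuous and has uncountable range. Delete from $P$ the union of all open sets with countable image. What remains is closed and nonempty, and each of its nonempty relatively open subsets has uncountable image. A Cantor scheme whose sets at each level have disjoint images gives a Cantor set on which the map is injective. Now use (F3).
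\end{proof}

The next lemma is a parametric form of the Bishop--Phelps theorem. Results of this kind are due to De Bernardi and Vesel\'y \cite{DV}; we prove the version that we need.

\begin{lemma}\label{lem:path}
Every continuous path in $S_Y$ is a uniform limit of first coordinates of continuous paths in $\Pi(Y)$.
\end{lemma}

\begin{proof}
Taking real parts, we may assume that $Y$ is real. The function
\[
\Delta(y,y^*)=\tfrac12\|y\|^2+\tfrac12\|y^*\|^2-y^*(y)
\]
is nonnegative, continuous, and convex in each variable. It vanishes exactly when $y^*(y)=\|y\|^2=\|y^*\|^2$. By a partition of unity, an open subset of the product of $[0,1]$ with a Banach space contains the graph of a continuous function whenever its vertical sections are nonempty and convex. Thus, given a path $y_t$ in $S_Y$ and $0<\eta<1/4$, there is a continuous path $y_t^*$ with $\Delta(y_t,y_t^*)<\eta^2$.

We claim that any continuous path with $\Delta(y_t,y_t^*)<\eta^2$ can be moved by less than $2\eta$ in each coordinate to one with $\Delta<\eta^2/4$. Put
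\[
g_t(w)=\Delta(w,y_t^*)+\eta\|w-y_t\|,\qquad m(t)=\inf g_t<\eta^2 .
\]
The functions $g_t$ are coercive uniformly in $t$, and depend continuously on $t$ uniformly on bounded sets. So $m$ is continuous. Select a continuous $w_t$ with $g_t(w_t)<m(t)+\eta^2/4$. Then $\|w_t-y_t\|<2\eta$.

For fixed $t$, Fenchel's duality theorem gives $v^*$ with $\|v^*\|\leq\eta$ and
\[
m(t)=\inf_w\big[\Delta(w,y_t^*)+v^*(w-y_t)\big]=\tfrac12\|y_t^*\|^2-\tfrac12\|y_t^*-v^*\|^2-v^*(y_t).
\]
Therefore
\[
\Delta(w_t,y_t^*-v^*)=\Delta(w_t,y_t^*)+v^*(w_t-y_t)-m(t)\leq g_t(w_t)-m(t)<\eta^2/4 .
\]
We can thus select a continuous $w_t^*$ with $\Delta(w_t,w_t^*)<\eta^2/4$ and $\|w_t^*-y_t^*\|<2\eta$. This proves the claim.

Apply the claim with $\eta,\eta/2,\eta/4,\dots$. The paths converge uniformly to a path on which $\Delta=0$ and which is within $4\eta$ of the initial one. Normalizing both coordinates finishes the proof.
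\end{proof}

\subsection{Proof of Corollary \ref{cor:C}}

\begin{proof}
(1) Let $Y$ be strictly convex with $\dim Y\geq2$. Lemma~\ref{lem:path} gives a path in $\Pi(Y)$ whose endpoints have non-proportional first coordinates. Its image in $S_Y/\T$ is connected and is not a point, so it is uncountable. Apply Lemma~\ref{lem:cantor} to the range of the path.

Next let $Y$ be separable and reflexive. The extreme points form a $G_\delta$ in the metrizable compact set $(B_Y,w)$. Hence the pairs $(y,y^*)\in\Pi(Y)$ with $y$ extreme form a Polish space, and Lemma~\ref{lem:cantor} settles the finite-dimensional case.

In infinite dimension, we must check that the extreme points are not covered by countably many sets $\T z_n$ with $z_n\in S_Y$. This is the argument of Lindenstrauss and Phelps \cite{LP}. If they were, the weakly closed sets
\[
Q_n=\{y^*\in B_{Y^*}:\|y^*\|\leq|y^*(z_n)|\}
\]
would cover $B_{Y^*}$, because every functional attains its norm at an extreme point. By Baire's theorem, some $Q_n$ contains a relative weak neighborhood of a point $y_0^*$ with $\|y_0^*\|<1$. This neighborhood contains a functional of norm one that agrees with $y_0^*$ at $z_n$, a contradiction.

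Finally, each separable subspace of a reflexive space lies in a separable $1$-complemented subspace \cite{L}. So the nonseparable case follows from (F5), as in Proposition~\ref{prop:dichotomy}.

(2) By Theorem~\ref{thm:A}, it suffices to exclude facially diffuse measures on $S_Y$. In finite dimension, each $F(y)$ contains $\T z$ for some extreme point $z$, by Minkowski's theorem and (F4). Under our hypothesis, a fixed countable set therefore meets every $F(y)$.

Let $Y=C_0(L)$ be real. Given $y_0\in S_Y$, put $z=\max\{-1,\min\{1,2y_0\}\}\in S_Y$. Suppose that $y\in S_Y$ and $\|y-y_0\|\leq1/4$. Where $|y_0|\geq1/2$, we have $0\leq zy-1/4\leq3/4$ and $|z|=1$. Elsewhere, $|y-z/4|=|y-y_0/2|\leq1/2$. Hence $\|y-z/4\|\leq3/4$, and $z\in F(y)$. Every Radon probability on $S_Y$ gives positive mass to some such ball, so none is facially diffuse.

(3) The strict inclusion follows from (1) and Theorem~\ref{thm:B}. The equality is a special case of \cite[Corollary~4.7]{HKMRZ}, and here it has a short proof. The map $(x,y)\mapsto x\otimes y$ is continuous from the compact metrizable space $(B_Z,w)\times B_{\ell_2^2}$ to the weak topology of $Z\pten\ell_2^2$. Its integrals against probability measures form a convex weakly compact set containing the elementary tensors of the unit ball, so they fill that ball. Since $Z$ is separable, these measures are norm-Borel and the integrals are Bochner integrals.
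\end{proof}

\begin{remark}
Neither alternative in (d) can be omitted. A strictly convex space never satisfies the second. We show that the real space $Y=L_1(\mathbb R/\mathbb Z)$ satisfies only the second. The obstruction is the absence of measurable rectangles; compare \cite{EO} and \cite[Section~4]{GG}.

Let $D$ be closed and nowhere dense with $|D|>0$. The functions $y_s=1_{D+s}/|D|$ depend continuously on $s$ and are all normed by the constant function $1$. Suppose that $z\in F(y_s)$ for all $s$ in a set $S$ of positive measure. Then $B=\{z\neq0\}$ is almost contained in $D+s$ for each $s\in S$. The continuous function $t\mapsto|S\cap(B-t)|$ has positive integral, but vanishes almost everywhere on the dense open complement of $D$. This is impossible, so the law of $s\mapsto y_s$ is facially diffuse.

On the other hand, any uncountable family in $S_Y$ has two members $y,v$ with overlapping supports. On some set $B$ of positive measure, each has constant sign and is bounded away from zero. Then $1_B/|B|\in F(y)\cap F(v)$.
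\end{remark}

\section{A nonseparable counterexample}\label{sec:nonsep}

In this section the scalars are real and $E=\ell_4$. We enlarge $E$ so that each part of its sphere whose norming functionals come from a Hilbert space is generated by countably many vectors, while one fixed measure remains facially diffuse.

Let $j:S_{E^*}\to S_E$ be the homeomorphism determined by $t(j(t))=1$. We identify $E$ isometrically with a subspace of $\ell_\infty(B_{E^*})$. Let $\mathcal C$ be the family of nonempty compact sets $C\subseteq S_E$, of diameter at most $1/8$, such that $j^{-1}(C)\subseteq T(B_{\ell_2})$ for some operator $T:\ell_2\to E^*$.

\subsection{Splitting compact subsets of the sphere}
Measures with no Hilbertian support are classical. Here is an explicit one.

\begin{lemma}\label{lem:rho}
There is a Borel probability $\rho$ on $S_{E^*}$ that vanishes on $T(B_{\ell_2})$ for every operator $T:\ell_2\to E^*$.
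\end{lemma}

\begin{proof}
Take disjoint sets $J_k\subseteq\mathbb N$ with $16^k$ elements, $k\geq1$. Choose $i_k\in J_k$ independently and uniformly, and let $\rho$ be the law of the unit vector $\sum_k2^{-3k/4}e_{i_k}$ of $E^*=\ell_{4/3}$.

Suppose that the closed set $T(B_{\ell_2})$ has measure $p>0$. For each $k$ there are $m\geq p16^k$ indices $i\in J_k$ for which some $h_i\in B_{\ell_2}$ satisfies $Th_i=2^{-3k/4}e_i$ on $J_k$. By the parallelogram law, $\|\sum\pm h_i\|\leq m^{1/2}$ for some signs. Hence $2^{-3k/4}m^{3/4}\leq\|T\|m^{1/2}$. This gives $\|T\|\geq p^{1/4}2^{k/4}$ for all $k$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:split}
There are countable sets $W_C\subseteq\ell_\infty(B_{E^*})$, $C\in\mathcal C$, with these properties.
\begin{enumerate}[(i)]
\item If $w\in W_C$, then $|w(t)|\leq1$, with equality only if $t\in\pm j^{-1}(C)$.
\item $\bigcup_CW_C$ is uniformly equicontinuous for the norm of $E^*$.
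\item $H_C=\{\sum_{w\in W_C}a_ww:\sum|a_w|\leq1\}$ is compact and contains $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $C$. Choose finite Borel partitions $\mathcal I_n$ of $C$ into nonempty sets of diameter at most $8^{-n}$, with $\mathcal I_1=\{C\}$ and each refining the previous one. For $I\in\mathcal I_n$, let $I'$ be the member of $\mathcal I_{n-1}$ containing it, with $I'=I$ if $n=1$. Put $M_I(t)=\sup_{y\in I}t(y)$ and
\[
p_{n,I}=M_I-(2^n-2)(M_{I'}-M_I)\leq M_I .
\]
Next fix $y_C\in C$, let $\theta(t)=\min\{1,\max\{0,t(y_C)+1/2\}\}$, and define
\[
w_{n,I}(t)=\theta(t)p_{n,I}(t)-(1-\theta(t))p_{n,I}(-t).
\]
Let $W_C$ consist of all these functions.

For $y\in C$, let $I_n(y)$ be the member of $\mathcal I_n$ containing $y$. We claim that
\begin{equation}\label{eq:split}
y=\sum_{n\geq1}2^{-n}w_{n,I_n(y)},\qquad\|w_{n,I_n(y)}-y\|_\infty\leq\min\{1/4,2^{-n}\}.
\end{equation}
Since $y$ is an odd function of $t$, it suffices to check this with $p$ in place of $w$. The series telescopes, because
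\[
2^{-n}p_{n,I}=(1-2^{-n})M_I-(1-2^{1-n})M_{I'} .
\]
For $y\in I$, the function $p_{n,I}-y$ is a difference of two nonnegative functions, bounded by $8^{-n}$ and $(2^n-2)8^{1-n}$ respectively. This gives the estimate.

(i) If $t(y_C)\geq1/2$, then $\theta(t)=1$, and
\[
\tfrac12-\tfrac18-\tfrac14\leq w_{n,I}(t)\leq\max_{y\in C}t(y).
\]
The case $t(y_C)\leq-1/2$ is symmetric. In the remaining case, $|w_{n,I}(t)|\leq\frac12+\frac18+\frac14<1$.

(ii) The Lipschitz constant of $w_{n,I}$ has a bound depending only on $n$. By \eqref{eq:split}, $w_{n,I}$ is also within $2^{-n}$ of a $1$-Lipschitz function. These two facts give equicontinuity.

(iii) By \eqref{eq:split}, $W_C\cup C$ is compact. Its closed absolutely convex hull is therefore compact, and consists of the integrals against measures of norm at most one on $W_C\cup C$. For a measure $m$ on $C$, \eqref{eq:split} gives
\[
\int_Cy\,dm(y)=\sum_{n\geq1}2^{-n}\sum_{I\in\mathcal I_n}m(I)\,w_{n,I}.
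\]
So this hull equals $H_C$.
\end{proof}

\subsection{The amalgamated space}
The set $\co(B_E\cup H_C)$ is closed and absolutely convex, and lies between $B_E$ and the unit ball of $\ell_\infty(B_{E^*})$. It is thus the closed unit ball of a Banach space $Y_C$, its linear span, which contains $E$ isometrically. We glue these spaces along $E$ by the usual pushout:
\[
V=\Big(E\oplus\bigoplus_{C\in\mathcal C}Y_C\Big)_{\ell_1},\qquad
N=\Big\{(e,(e_C))\in V:\ e_C\in E,\ e+\sum_Ce_C=0\Big\},
\]
and $Y=V/N$. The natural contractions $E\to Y$ and $Y_C\to Y$ agree on $E$. Write $w^C\in B_Y$ for the image of $w\in W_C\subseteq Y_C$.

For $t\in B_{E^*}$, the formula $(z_0,(z_C))\mapsto z_0(t)+\sum_Cz_C(t)$ defines $\tilde t\in B_{Y^*}$. This functional extends $t$ and satisfies $\tilde t(w^C)=w(t)$. In particular, $E\subseteq Y$ isometrically.

For $z\in Y$ with a lift $(z_0,(z_C))$, the number $\operatorname{dist}(z_C,E)$ does not depend on the lift and is continuous in $z$. The set $\Gamma(z)=\{C:z_C\notin E\}$ is countable. By continuity, so is $\bigcup_{z\in S}\Gamma(z)$ for any separable $S\subseteq Y$.

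\begin{lemma}\label{lem:rep}
Every $z\in S_Y$ can be written as
\begin{equation}\label{eq:rep}
z=e+\sum_{C\in\Gamma(z)}\sum_{w\in W_C}a_{C,w}w^C,\qquad e\in E,\quad\|e\|+\sum|a_{C,w}|=1 .
\end{equation}
\end{lemma}

\begin{proof}
Moving coordinates that lie in $E$ to the first summand does not increase the norm of a lift. So fix a lift with $z_C=0$ outside $\Gamma=\Gamma(z)$. Then $1$ is the infimum of
\[
\Lambda((e_C))=\Big\|z_0-\sum_{C\in\Gamma}e_C\Big\|+\sum_{C\in\Gamma}\|z_C+e_C\|
\]
over $\ell_1(\Gamma,E)$. Take a minimizing sequence $(e_C^k)$. By reflexivity and a diagonal argument, we may assume that $e_C^k\to e_C$ weakly for each $C\in\Gamma$. For finite $G\subseteq\Gamma$, the triangle inequality gives
\[
\Big\|z_0-\sum_{C\in G}e_C^k\Big\|+\sum_{C\in G}\|z_C+e_C^k\|\leq\Lambda((e_C^k))+\sum_{C\notin G}\|z_C\| .
\]
Let $k\to\infty$, using weak lower semicontinuity, and then let $G$ increase to $\Gamma$. We find that $(e_C)\in\ell_1(\Gamma,E)$ and $\Lambda((e_C))=1$. So $z$ has a lift of norm one supported on $\Gamma$ and the first summand. Expanding its coordinates by means of $B_{Y_C}=\co(B_E\cup H_C)$ gives \eqref{eq:rep}.
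\end{proof}

\subsection{Proof of Theorem \ref{thm:D}}

\begin{proof}
By \eqref{eq:rep} and Lemma~\ref{lem:split}(ii), the map $t\mapsto\tilde t$ is norm continuous. Hence $t\mapsto(j(t),\tilde t)$ sends $\rho$ to a Radon probability on $\Pi(Y)$. We show that this measure is facially diffuse.

Fix $z\in S_Y$ and a representation \eqref{eq:rep}. If $z\in F(j(t))$, then $|\tilde t(z)|=1$ by (F2). If all the coefficients $a_{C,w}$ vanish, this forces $t=\pm j^{-1}(e)$. Otherwise, fix $a_{C,w}\neq0$. Then $|w(t)|=1$, so $t\in\pm j^{-1}(C)$ by Lemma~\ref{lem:split}(i). In both cases, Lemma~\ref{lem:rho} shows that $t$ is confined to a $\rho$-null set. Thus $Y$ satisfies (c), and hence (a), in Theorem~\ref{thm:A}.

Now let $X$ be isomorphic to $\ell_2$, and suppose that $\NA(X\pten Y)\neq\INA(X\pten Y)$. Take $A$, $x$ and $h$ from Proposition~\ref{prop:necessary}, with $h$ valued in a separable set $S\subseteq S_Y$. Define $T:X\to E^*$ by $Tv=(Av)|_E$. By Pitt's theorem, every operator from $\ell_2$ to $\ell_{4/3}$ is compact. Since $B_X$ is weakly compact, $T(B_X)$ is compact. Therefore
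\[
L=j\big(T(B_X)\cap S_{E^*}\big)
\]
is a finite union of members of $\mathcal C$. Let $\Gamma$ be the countable family formed by these members and by $\bigcup_{z\in S}\Gamma(z)$, and put
\[
D=\{w^C:C\in\Gamma,\ w\in W_C\}.
\]

Fix $\omega$ and represent $z=h(\omega)$ as in \eqref{eq:rep}. If some $a_{C,w}$ is nonzero, then $w^C\in F(z)\cap D$ by (F4). Otherwise $z\in S_E$, and $z$ is normed by $Tx(\omega)\in B_{E^*}$. Then $z\in L$, so $z\in C\subseteq H_C$ for some $C\in\Gamma$, and (F4) again gives $F(z)\cap D\neq\emptyset$. Thus the countable set $D$ meets $F(h(\omega))$ for every $\omega$. This is impossible, because the law of $h$ is facially diffuse.

So $Y$ satisfies (a) and fails (b). By Theorem~\ref{thm:A}, it is nonseparable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} E.~M. Alfsen and E.~G. Effros, \emph{Structure in real Banach spaces. Part I}, Ann. of Math. (2) \textbf{96} (1972), 98--128.

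\bibitem{ADGJR} R.~J. Aliaga, S.~Dantas, J.~Guerrero-Viu, M.~Jung and \'O.~Rold\'an, \emph{Integral representations of projective norm-attaining tensors}, arXiv:2602.23796.

\bibitem{DGJR} S.~Dantas, L.~C. Garc\'ia-Lirola, M.~Jung and A.~Rueda Zoca, \emph{On norm-attainment in (symmetric) tensor products}, arXiv:2104.06841.

\bibitem{DJRR} S.~Dantas, M.~Jung, \'O.~Rold\'an and A.~Rueda Zoca, \emph{Norm-attaining tensors and nuclear operators}, arXiv:2006.09871.

\bibitem{DV} C.~De Bernardi and L.~Vesel\'y, \emph{On support points and support functionals of convex sets}, Israel J. Math. \textbf{171} (2009), 15--27.

\bibitem{EO} P.~Erd\H{o}s and J.~C. Oxtoby, \emph{Partitions of the plane into sets having positive measure in every non-null measurable product set}, Trans. Amer. Math. Soc. \textbf{79} (1955), 91--102.

\bibitem{GG} L.~C. Garc\'ia-Lirola and J.~Guerrero-Viu, \emph{Functions in $L_1(\mu,Y)$ with optimal tensor representations}, arXiv:2607.02263.

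\bibitem{GGR} L.~C. Garc\'ia-Lirola, J.~Guerrero-Viu and A.~Rueda Zoca, \emph{Projective tensor products where every element is norm-attaining}, arXiv:2407.10710.

\bibitem{HKMRZ} M.~Han, S.~K. Kim, M.~Mart\'in and A.~Rueda Zoca, \emph{Projective norm-attainments and their implications}, arXiv:2607.28054.

\bibitem{J} M.~Jung, \emph{Optimal integral representations in projective tensor products: countability and topology}, arXiv:2608.00709.

\bibitem{K} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{L} J.~Lindenstrauss, \emph{On nonseparable reflexive Banach spaces}, Bull. Amer. Math. Soc. \textbf{72} (1966), 967--970.

\bibitem{LP} J.~Lindenstrauss and R.~R. Phelps, \emph{Extreme point properties of convex bodies in reflexive Banach spaces}, Israel J. Math. \textbf{6} (1968), 39--48.

\bibitem{M} J.~Mycielski, \emph{Algebraic independence and measure}, Fund. Math. \textbf{61} (1967), 165--169.

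\end{thebibliography}

\end{document}
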